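# MARGIN PATTERNS OF CONVEX COMBINATIONS AND THE GENERALIZATION ERROR OF VOTING CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

We sharpen the sparsity and clustering bounds of Koltchinskii and Panchenko on the generalization error of voting classifiers. As a special case, we extend the optimal margin bound for finite base classes to all VC-classes, answering a question of Larsen and Schalburg. We also show that this bound ceases to be optimal for very large samples. For a base class of fixed VC-dimension $v$ and training margins exceeding $\delta$, the worst-case coefficient of $n^{-1}\log n$ is of order between $v/\delta$ and $(v/\delta)\log(e/\delta)$, rather than $v/\delta^2$. Under a polynomial covering condition, our bound for the whole convex hull is optimal up to constants unless the sample size is doubly exponential in the covering exponent, and up to a factor $\log(e/\delta)$ in all cases.

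**1. Introduction.** Boosting and related algorithms output a weighted vote of functions from a simple base class. Margin bounds control the error of such a vote by the fraction of training examples on which it is not confidently correct, plus a complexity term. Koltchinskii and Panchenko [17] showed that this term can adapt to the individual classifier, through the decay of its weights or the clustering of its base functions. This paper asks how small the complexity term can be made.

Our approach is to count the ways in which a convex combination can split a finite set of points while leaving none of them inside the margin. We first show that this count alone yields a relative deviation inequality with the correct logarithmic factor. We then estimate the count by a linear algebra argument which, for convex hulls, gives more than Sauer's lemma.

Let $\mathbb P$ be a distribution on $\mathcal X\times\{-1,1\}$ and let $\mathbb P_n$ be the empirical distribution of an i.i.d. sample of size $n$. Let $\mathcal H$ be a class of functions $h:\mathcal X\to[-1,1]$. We work with its symmetric convex hull
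$$\mathcal F=\Big\{\sum_{j\ge1}\lambda_jh_j:\ h_j\in\mathcal H,\ \sum_j|\lambda_j|\le1\Big\}\supset\operatorname{conv}(\mathcal H).$$
Write $d_Q$ for the $L_2(Q)$-distance and $N_{d_Q}(\mathcal H,u)$ for the covering number by closed balls centered in $\mathcal H$. Our only hypothesis is the covering condition of [17], with its constant made explicit:
$$\sup_Q N_{d_Q}(\mathcal H,u)\le (A_0/u)^V,\qquad 0<u\le2. \tag{1.1}$$
Here $Q$ ranges over discrete distributions, $A_0\ge2$ and $V\ge2$; a smaller exponent can always be raised to $2$. We put $\alpha=2V/(V+2)$. By Haussler's theorem [9], a $\{-1,1\}$-valued class of VC-dimension $v\ge1$ satisfies (1.1) with $V=2v$ and $A_0=4e$.

The letters $K,c$ denote positive constants that may change from line to line. They depend at most on $A_0$, and never on $V$. As usual, suprema over function classes are assumed measurable.

**2. Main results.** For $f\in\mathcal F$ and $\delta\in(0,1]$ we abbreviate
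$$p=\mathbb P(yf(x)\le0),\qquad L=\mathbb P_n(yf(x)\le\delta).$$
The bounds quoted below hold uniformly over the convex hull with probability at least $1-e^{-t}$.

Margin bounds for voting classifiers originate with Schapire, Freund, Bartlett and Lee [21]. In the form given in [16], their bound is $p\le L+K\sqrt{(V\delta^{-2}+t)/n}$. To take sparsity into account, fix a representation $f=\sum\lambda_jh_j$ with $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and set $\gamma_0=1$ and $\gamma_d=\sum_{j>d}|\lambda_j|$ for $d\ge1$. The sparsity bound [17, Theorem 2] can be written as
$$p-L\le K\sqrt{\frac{p(E+t)}n},\qquad E=V\min_{d\ge0}\Big(d+\frac{\gamma_d^2}{\delta^2}\log n\Big)\log\frac n\delta. \tag{2.1}$$
A companion bound ([18]; [17, Corollary 1]) has a better power of $\gamma_d/\delta$ and a worse power of $n$:
$$p\le K(V)\Big(L+\min_d\Big[\frac dn\log\frac n\delta+\Big(\frac{(\gamma_d/\delta)^\alpha}{n}\Big)^{2/(2+\alpha)}\Big]+\frac tn\Big). \tag{2.2}$$

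Later work has concentrated on the case $d=0$, on binary base classes, and on bounds of the form
$$p\le L+K\Big(\sqrt{\frac{L(E_1+t)}n}+\frac{E_2+t}n\Big). \tag{2.3}$$
Let $D=v/\delta^2$. Høgsgaard and Larsen [11] proved (2.3) with $E_1=E_2=D\log(n/D)(\log\log(n/D))^2$. Høgsgaard [10] removed the iterated logarithm when $L=0$. For finite $\mathcal H$, with $\log|\mathcal H|$ in place of $v$, Larsen and Schalburg [19] obtained
$$E_1=D\log(e/L),\qquad E_2=D\log(e+n/D), \tag{2.4}$$
and left the extension to VC-classes open. Matching lower bounds [8, 12] are known when $v\gtrsim\log(1/\delta)$ and $n\le\exp(\exp(cv))$.

Our main result improves all of these upper bounds. For $R,\ell\ge1$ define
$$\Psi(R,\ell)=\min\big\{\ell R^\alpha,\ (\ell R^2)^{\alpha/2}+\ell R\log(eR)\big\}$$
and
$$\Lambda(f,\delta,\ell)=V\min_{d\ge0}\Big[d\Big(\ell+\log\frac1\delta\Big)+\Psi\Big(1\vee\frac{\gamma_d}\delta,\ \ell\Big)\Big].$$

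THEOREM 1 (Sparsity bound). *Assume* (1.1) *and let $t>0$. With probability at least $1-e^{-t}$, for every $f\in\mathcal F$ with $p>0$, every representation of $f$ and every $\delta\in(0,1]$,*
$$p-L\le K\sqrt{\frac{p\,\big(\Lambda(f,\delta,\log(e/p))+t\big)}n}. \tag{2.5}$$

Call a function $\Lambda$ on $[1,\infty)$ *regular* if $\Lambda$ is nondecreasing, $\Lambda(\ell)/\ell$ is nonincreasing and $\Lambda(\ell)\ge\ell$. The functions $\Psi(R,\cdot)$ and $\Lambda(f,\delta,\cdot)$ are regular. Solving (2.5) for $p$ gives a bound that can be computed from the data.

COROLLARY 1. *On the event of Theorem 1, for every regular $\Lambda\ge\Lambda(f,\delta,\cdot)$, the bound* (2.3) *holds with*
$$E_1=\Lambda\big(\log(e/L)\big),\qquad E_2=\Lambda\big(\log(e+n/\Lambda(1))\big). \tag{2.6}$$
*The square root in* (2.3) *is read as $0$ when $L=0$.*

In (2.1) the tail of the weights contributes $(\gamma_d/\delta)^2\log n\log(n/\delta)$. It now contributes at most a constant times $(1\vee\gamma_d/\delta)^\alpha\log(en)$. In (2.2), the power $z^{2/(2+\alpha)}$ of $z=(\gamma_d/\delta)^\alpha/n$ is replaced by $z\log(e+1/z)$.

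EXAMPLE. Let $|\lambda_j|\le j^{-\beta}$ with $\beta>1$, and let $L=0$. Taking $d$ of order $\delta^{-\alpha/(1+\alpha(\beta-1))}$ gives
$$p\le K(\beta)\Big(\frac{V\log(en/\delta)}{n\,\delta^{\alpha/(1+\alpha(\beta-1))}}+\frac tn\Big).$$
The corresponding example in [17] has a squared logarithm and the larger exponent $2/(2\beta-1)$.

The choice $d=0$ is already new.

COROLLARY 2. *Let $\mathcal H$ be $\{-1,1\}$-valued, of VC-dimension $v\ge1$. With probability at least $1-e^{-t}$, for all $f\in\mathcal F$ and $\delta\in(0,1]$, the bound* (2.3), (2.6) *holds with an absolute constant $K$ and*
$$\Lambda(\ell)=v\min\Big\{\frac{\ell}{\delta^{2v/(v+1)}},\ \Big(\frac\ell{\delta^2}\Big)^{v/(v+1)}+\frac\ell\delta\log\frac e\delta\Big\}.$$
*On the same event* (2.3) *holds with* (2.4). *Moreover, if $L=0$ and $\log n\ge\delta^{-(v-1)}$, then*
$$p\le K\Big(\frac{v\log(e/\delta)\log n}{n\delta}+\frac tn\Big). \tag{2.7}$$

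The second assertion answers the question of [19]. The third shows that an upper restriction on $n$ in the lower bounds of [8, 12] is necessary.

The exponent $2v/(v+1)$ appears in the work of Alon, Gonen, Hazan and Moran [1], who showed that a set shattered with margin $\delta$ has at most $K(v)\delta^{-2v/(v+1)}$ points; see also [6]. Combined with Sauer's lemma, a bound of that kind accounts for the first term of the minimum. The second term, which yields (2.7), requires a different argument.

We next show that both parts of that second term are needed, apart from the factor $\log(e/\delta)$.

THEOREM 2 (Lower bound). *There are absolute constants $A_0,c>0$ with the following property. Let $V\ge2$, $\delta\in(0,1/4]$, $\eta\in(0,1]$ and $n\ge1$. Put $\ell=\log(e/\eta)$ and*
$$\Lambda_*=V\big[(\ell/\delta^2)^{\alpha/2}+\ell/\delta\big].$$
*Then there are a class $\mathcal H$ satisfying* (1.1) *and a distribution $\mathbb P$ such that, with probability at least $1/2$, some $f\in\mathcal F$ satisfies*
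$$c\eta\le p\le\eta,\qquad p-L\ge c\min\big\{\eta,\sqrt{\eta\Lambda_*/n}\big\},$$
*and also $L=0$ if $n\eta\le c\Lambda_*$.*

*For any integer $2\le d\le1/(2\delta)$, the same holds with $\Lambda_*=Vd\ell$, with a $\{-1,1\}$-valued class of VC-dimension $\lfloor V/2\rfloor$, and with $f$ a combination of $d$ base functions.*

REMARK. The ratio $V\Psi(1/\delta,\ell)/\Lambda_*$, for the first $\Lambda_*$, never exceeds $\log(e/\delta)$. It is bounded by an absolute constant in each of the following cases:

(a) $V=2$, since then $\alpha=1$;

(b) $\ell\le e^V$, since then $\ell^{1-\alpha/2}\le e^2$;

(c) $V\ge3$ and $\ell\le\delta^{-(V-2)/4}$, since then $(\ell/\delta^2)^{\alpha/2}\ge\delta^{-1/10}\,\ell/\delta$.

Only $\ell\le\log(en)$ matters, because (2.5) is trivial for $p\le1/n$. The second part of Theorem 2 shows that (2.7) is optimal for binary classes up to the factor $\log(e/\delta)$. It also shows that the term $Vd\ell$ in Theorem 1 is necessary for $d\le1/(2\delta)$.

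Finally we consider clustering. Let $f=\int h\,\lambda(dh)$, where $\lambda$ is a discrete probability measure on $\mathcal H$. Following [17], a decomposition into $k$ clusters is a representation $\lambda=\sum_{j\le k}\omega_j\lambda^j$ as a mixture of probability measures. Its variance is
$$\sigma^2(x)=\sum_{j\le k}\omega_j^2\operatorname{Var}_{h\sim\lambda^j}h(x).$$
Theorem 4 of [17] states that, for $0<\delta\le\gamma\le1$,
$$p\le K\Big(L+\mathbb P_n(\sigma^2\ge\gamma)+\frac{Vk\gamma}{n\delta^2}\log^2\frac n\delta+\frac tn\Big).$$
We remove one factor $\log n$ and make the leading constant equal to $1$.

THEOREM 3 (Clustering bound). *Assume* (1.1) *and let $t>0$. With probability at least $1-e^{-t}$, for all $\lambda$, all decompositions and all $0<\delta\le\gamma\le1$, the bound* (2.3), (2.6) *holds with $L$ replaced by $\mathbb P_n(yf(x)\le\delta\text{ or }\sigma^2(x)\ge\gamma)$ and with*
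$$\Lambda(\ell)=\frac{Vk\gamma}{\delta^2}\,\ell\,\log\frac e\delta.$$

**3. Proofs.** All the upper bounds rest on Theorem 4 below, which does not involve convexity. Let $Z_1,\dots,Z_n$ be i.i.d. with law $\mathbb P$ on a space $\mathcal Z$.

A *bracket* is a pair of sets $A\subset B\subset\mathcal Z$. It *realizes* the pattern $\tau\in\{0,1\}^m$ on $z_1,\dots,z_m$ if $z_i\in A$ whenever $\tau_i=1$ and $z_i\notin B$ whenever $\tau_i=0$. Thus it realizes no pattern if some $z_i$ lies in $B\setminus A$. Brackets are the partial concepts of [2]. The *growth function* $\Pi(m)\ge1$ of a class of brackets is the largest number of patterns that the class realizes on a sequence of at most $m$ points. We shall use the condition
$$\log\Pi(m)\le\Lambda(\ell)+me^{-\ell}\qquad\text{for all }m\ge1,\ \ell\ge1. \tag{3.1}$$

THEOREM 4. *Let $\mathcal G$ be a class of real functions on $\mathcal Z$ and let $\Lambda$ be regular. Suppose that, for $\nu=0$ and $\nu=1$, the growth function $\Pi_\nu$ of the brackets $(\{g\le\nu\},\{g\le\nu+1\})$, $g\in\mathcal G$, satisfies* (3.1). *Then, with probability at least $1-e^{-t}$, every $g\in\mathcal G$ with $p_g=\mathbb P(g\le0)>0$ satisfies*
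$$p_g-\mathbb P_n(g\le2)\le K\sqrt{\frac{p_g\big(\Lambda(\log(e/p_g))+t\big)}n}.$$

Covers of general partial classes necessarily carry a squared logarithm [3], so the proof covers only brackets whose gap $B\setminus A$ has small probability. The remaining brackets are handled by the next lemma. The idea of counting only fully realized patterns is that of Høgsgaard [10], who treated the case $\mathbb P_n(B)=0$; an $\varepsilon$-net theorem for partial classes is in [5]. The product expansion below allows arbitrary $\mathbb P_n(B)$.

LEMMA 1. *Let $\eta,t>0$ and $n\varepsilon\ge\log\Pi(n)+t$. With probability at least $1-e^{-t}$, every bracket of the class with $\min\{\mathbb P(A),1-\mathbb P(A)\}\le\eta$ satisfies*
$$\mathbb P(A)-\mathbb P_n(B)\le9\sqrt{(\eta\vee\varepsilon)\varepsilon}.$$

PROOF. We first show that, for $0\le\theta\le1$,
$$\mathbb E\sup_{(A,B)}\prod_{i=1}^n\big(1+\theta(\mathbb P(A)-1_B(Z_i))\big)\le\Pi(n). \tag{3.2}$$
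Let $(Z_i')$ be an independent copy of the sample. The product in (3.2) is the expectation over $(Z_i')$ of
$$\prod_i\big(1-\theta+\theta1_A(Z_i')+\theta1_{B^c}(Z_i)\big)=\sum_{U\subset\{1,\dots,n\}}\theta^{|U|}(1-\theta)^{n-|U|}\sum_{\tau\in\{0,1\}^U}\ \prod_{\tau_i=1}1_A(Z_i')\prod_{\tau_i=0}1_{B^c}(Z_i).$$
Fix $U$ and $\tau$. The points appearing in the last two products are i.i.d. with law $\mathbb P$. Hence the expected supremum of these products equals the probability that $\tau$ is realized on $(Z_i)_{i\in U}$. These probabilities sum over $\tau$ to at most $\Pi(n)$, and the weights of the sets $U$ sum to $1$. This proves (3.2).

Take $\theta=\frac14\sqrt{\varepsilon/(\eta\vee\varepsilon)}$. By Markov's inequality, with probability at least $1-e^{-t}$ all the products in (3.2) are at most $e^{n\varepsilon}$. Write $q=\mathbb P_n(B)$ and suppose that $\Delta=\mathbb P(A)-q>0$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$,
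$$\theta\Delta\le\theta^2\big(\Delta^2+q(1-q)\big)+\varepsilon\le\theta^2(2\Delta+\eta)+\varepsilon.$$
Here we used $q(1-q)\le\min\{q,1-q\}\le\eta+\Delta$. Therefore $\Delta\le2(\theta\eta+\varepsilon/\theta)\le9\sqrt{(\eta\vee\varepsilon)\varepsilon}$. $\square$

The next lemma adapts Dudley's extraction argument [7].

LEMMA 2. *Assume* (3.1) *and let $0<r\le1$. Suppose that $N$ brackets of the class satisfy $\mathbb P(B_i\setminus A_i)\le r/8$ and $\mathbb P(A_i\triangle A_j)>r$ for $i\ne j$. Then $\log N\le4\Lambda(\log(8/r))+5$.*

PROOF. Let $N\ge2$ and draw $m=\lceil2r^{-1}\log N\rceil$ points from $\mathbb P$. The expected number of $i$ for which no point falls in $B_i\setminus A_i$ is at least $Ne^{-rm/7}\ge\sqrt N/2$. The expected number of pairs $i<j$ for which no point falls in $A_i\triangle A_j$ is at most $N^2e^{-rm}/2\le1/2$.

The number of realized patterns is at least the difference of these two counts, so $\sqrt N\le2\Pi(m)+1\le3\Pi(m)$. By (3.1) with $\ell=\log(8/r)$,
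$$\tfrac12\log N\le\log3+\Lambda(\log(8/r))+\tfrac14\log N+\tfrac18.\qquad\square$$

PROOF OF THEOREM 4. Replacing $\Lambda$ by $\Lambda+t+1$, we may assume that $\Lambda(\ell)\ge\ell+t+1$. Fix an integer $\ell\ge1$, and put $\eta=e^{1-\ell}$ and $\varepsilon=\Lambda(\ell)/n$. We show that, with probability at least $1-3e^{-n\varepsilon}$,
$$p_g-\mathbb P_n(g\le2)\le K\sqrt{\eta\varepsilon}\qquad\text{whenever }p_g\le\eta. \tag{3.3}$$
The theorem follows by a union bound over $\ell$ and the choice $\ell=\lfloor\log(e/p_g)\rfloor$.

*Step* 1 (Reduction to small $\varepsilon$). If $\varepsilon>\eta$, then (3.3) is trivial. Otherwise let $\ell'=\log(e/\varepsilon)\ge\ell$. By (3.1) and regularity,
$$\log\Pi_\nu(n)\le\Lambda(\ell')+n\varepsilon\le2(\ell'/\ell)\,n\varepsilon.$$
Let $C\ge4$ be a large absolute constant. If $\ell'\le C\ell$, then (3.3) follows from Lemma 1 applied with $\nu=0$.

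Assume now that $\ell'>C\ell$, and put $u=16\sqrt{\ell'\varepsilon}$. We have $\eta\ge e^{-\ell'/4}$ and $\varepsilon=e^{1-\ell'}$. Hence, if $C$ is large enough,
$$8\ell'^2u\le\eta,\qquad \ell'^4\varepsilon\le\eta,\qquad 3\ell'\varepsilon\le u\le1. \tag{3.4}$$

*Step* 2 (Discarding wide gaps). By Lemma 1 with $\nu=1$, with probability at least $1-e^{-n\varepsilon}$ we have $\mathbb P(g\le1)\le\mathbb P_n(g\le2)+u$ for all $g$. On this event the left-hand side of (3.3) is negative whenever $\mathbb P(0<g\le1)>u$.

It remains to bound $\mathbb P(A)-\mathbb P_n(B)$ over the nonrandom class $\mathcal C$ of brackets $(A,B)=(\{g\le0\},\{g\le1\})$ with
$$\mathbb P(A)\le\eta,\qquad\mathbb P(B\setminus A)\le u.$$

*Step* 3 (Chaining). Let $r_j=\eta e^{-j}$, and let $j_1$ be the largest $j$ with $r_j\ge8u$. Then $0\le j_1\le\ell'$ and $r_{j_1}\le22u$. Put $\mathcal N_0=\{\varnothing\}$. For $1\le j\le j_1$, let $\mathcal N_j$ be a maximal family of lower sets $A$ of brackets in $\mathcal C$ with pairwise distances $\mathbb P(A\triangle A')>r_j$. Lemma 2 and regularity give $\log|\mathcal N_j|\le Kjn\varepsilon$.

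For each $(A,B)\in\mathcal C$ choose $A_j\in\mathcal N_j$ with $\mathbb P(A\triangle A_j)\le r_j$. Apply Bernstein's inequality to the differences $1_{A_j}-1_{A_{j-1}}$ and take a union bound. With probability at least $1-e^{-n\varepsilon}$, for all brackets in $\mathcal C$,
$$(\mathbb P-\mathbb P_n)(A_{j_1})\le K\sum_{j=1}^{j_1}\big(\sqrt{r_jj\varepsilon}+j\varepsilon\big)\le K\big(\sqrt{\eta\varepsilon}+\ell'^2\varepsilon\big)\le K\sqrt{\eta\varepsilon}.$$
The last inequality uses (3.4).

*Step* 4 (The remainder). With $S=A_{j_1}$,
$$\mathbb P(A)-\mathbb P_n(B)=(\mathbb P-\mathbb P_n)(S)+\big[\mathbb P(A\setminus S)-\mathbb P_n(B\setminus S)\big]+\big[\mathbb P(A\cup S^c)-\mathbb P_n(B\cup S^c)\big].$$
Consider all brackets $(A\setminus S,B\setminus S)$ and $(A\cup S^c,B\cup S^c)$ with $(A,B)\in\mathcal C$ and $S\in\mathcal N_{j_1}$. For fixed $S$, a pattern of such a bracket is prescribed on one of $S,S^c$ and is a pattern of $(A,B)$ on the other. Their growth function at $n$ is therefore at most $2|\mathcal N_{j_1}|\Pi_0(n)\le\exp(K\ell'n\varepsilon)$.

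For $S=A_{j_1}$, both $\mathbb P(A\setminus S)$ and $1-\mathbb P(A\cup S^c)$ are at most $22u$. By Lemma 1 and (3.4), with probability at least $1-e^{-n\varepsilon}$, both terms in square brackets are at most $K\sqrt{u\ell'\varepsilon}\le K\sqrt{\eta\varepsilon}$, uniformly over $\mathcal C$. This proves (3.3). $\square$

We turn to counting the patterns of convex combinations. For $\beta\ge1$ and $s\ge0$,
$$\#\{k\in\mathbb Z^m:\|k\|_1\le s\}\le e^{\beta s}\Big(\sum_{j\in\mathbb Z}e^{-\beta|j|}\Big)^m\le\exp(\beta s+4me^{-\beta}). \tag{3.5}$$
This also bounds the number of subsets, of subsets with binary labels, and of multisets of size at most $s$ in $\{1,\dots,m\}$. Together with Sauer's lemma, it shows that a family $\mathcal T\subset\{0,1\}^m$ of VC-dimension at most $s$ satisfies
$$\log|\mathcal T|\le3s\ell+me^{-\ell},\qquad\ell\ge1. \tag{3.6}$$

Fix points $(x_i,y_i)$, $i\le m$, and identify a function $f$ with the vector $f(i)=y_if(x_i)$. This does not affect (1.1). For a set or multiset $I$ of indices, $d_I$ denotes the $L_2$-distance of its empirical measure.

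THEOREM 5. *Assume* (1.1), *and let $R\ge1$ and $w\in\mathbb R^m$. Let $\mathcal T$ be the set of $\tau\in\{0,1\}^m$ for which some $f_\tau\in\mathcal F$ satisfies $f_\tau(i)\le w_i$ when $\tau_i=1$ and $f_\tau(i)\ge w_i+1/R$ when $\tau_i=0$. Then*
$$\log|\mathcal T|\le KV\Psi(R,\ell)+me^{-\ell}\qquad\text{for all }\ell\ge1.$$

The proof uses a partition of $\mathcal F$ obtained by rounding coefficients along a chain of nets. Such decompositions are familiar from entropy estimates for convex hulls [4, 23]. What matters here is that a partition built from a small multiset $J$ serves every set $I$ that $J$ represents well. For an integer $a\ge0$ put
$$b=b(a)=a+\lceil\log_4(a+1)\rceil\le2a,$$
and let $(\epsilon_i)$ be independent random signs.

LEMMA 3. *For every $a\ge0$ and every nonempty multiset $J$ there is a partition of $\mathcal F$ into at most $\exp(KV2^{aV})$ cells with the following property. If a nonempty set $I$ satisfies*
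$$d_I(h,h')\le3\big(d_J(h,h')+2^{-b}\big)\qquad\text{for all }h,h'\in\mathcal H, \tag{3.7}$$
*then every cell $\mathcal F'$ satisfies*
$$\mathbb E\sup_{f\in\mathcal F'}\frac1{|I|}\sum_{i\in I}\epsilon_if(i)\le K_12^{-a}\sqrt{V/|I|},$$
*where $K_1$ depends only on $A_0$.*

PROOF. For $0\le j\le b$ take a $d_J$-net $\mathcal H_j\subset\mathcal H$ of radius $A_02^{-j}$ with at most $M_j=2^{jV}$ elements. For $j\ge1$, join each element of $\mathcal H_j$ to a nearest element of $\mathcal H_{j-1}$, and call their difference a link of level $j$. The single element of $\mathcal H_0$ is the link of level $0$. Let $\pi h$ be a point of $\mathcal H_b$ nearest to $h$.

Fix a representation of each $f\in\mathcal F$. Telescoping gives
$$f=\sum_{j=0}^b\ \sum_{\varphi\text{ of level }j}c_\varphi\,\varphi+\sum_k\lambda_k(h_k-\pi h_k),\qquad\sum_{\varphi\text{ of level }j}|c_\varphi|\le1.$$
Let $N_j=2^{aV-|j-a|/2}$. Round each coefficient of level $j$ towards zero to a multiple of $1/N_j$. Two functions belong to the same cell if all their rounded coefficients agree.

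Put $\beta_j=1+V(j-a)_+$. Since $V\ge2$,
$$M_j/N_j\le2^{-3(a-j)/2}\quad(j\le a),\qquad M_j/N_j\le e^{\beta_j-1}\quad(\text{all }j).$$
By (3.5), the logarithm of the number of cells is at most $\sum_j3\beta_jN_j\le KV2^{aV}$.

Write $s=|I|$ and $X_\varphi=s^{-1}\sum_{i\in I}\epsilon_i\varphi(i)$. The rounded part of $f$ is the same throughout a cell, so it contributes $0$ to the expectation. At level $j$ the rounding errors $\theta_\varphi$ satisfy $|\theta_\varphi|\le1/N_j$ and $\sum|\theta_\varphi|\le1$. Therefore, for every $x\ge0$,
$$\sum_\varphi\theta_\varphi X_\varphi\le x+N_j^{-1}\sum_\varphi(|X_\varphi|-x)_+.$$
By (3.7), each $X_\varphi$ of level $j$ is sub-Gaussian with parameter $\sigma_j=K2^{-j}/\sqrt s$. The expectation of the right-hand side is thus at most $x+K(M_j/N_j)\sigma_je^{-x^2/(2\sigma_j^2)}$. Take $x=0$ for $j\le a$ and $x=\sigma_j\sqrt{2\beta_j}$ for $j>a$. The total over all levels is at most
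$$\frac{K2^{-a}}{\sqrt s}\Big(\sum_{j\le a}2^{-(a-j)/2}+\sum_{j>a}2^{-(j-a)}\sqrt{V(j-a)}\Big)\le K2^{-a}\sqrt{V/s}.$$

Finally, $d_I(h,\pi h)\le K2^{-b}$ by (3.7), and $\mathcal H-\mathcal H$ has covering numbers at most $(2A_0/u)^{2V}$. By Dudley's entropy bound [23], the last sum in the decomposition of $f$ contributes at most $K2^{-b}\sqrt{V(b+1)/s}\le K2^{-a}\sqrt{V/s}$. $\square$

PROOF OF THEOREM 5. Fix a choice of the functions $f_\tau$. The partition of Lemma 3 then induces a partition of $\mathcal T$, whose parts we call $(a,J)$-cells.

Suppose that an $(a,J)$-cell shatters a set $I$ satisfying (3.7). For each choice of signs the cell contains a $\tau$ with $\epsilon_i(f_\tau(i)-w_i-\frac1{2R})\ge\frac1{2R}$ for all $i\in I$. Lemma 3 therefore gives
$$|I|\le s_a:=4K_1^2VR^24^{-a}. \tag{3.8}$$
By Dudley's bound, the Rademacher average of the whole of $\mathcal F$ on $I$ is at most $K\sqrt{V/|I|}$. Enlarging $K_1$, we may thus assume that $\mathcal T$ itself shatters no set of more than $s_0$ elements.

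*Step* 1 (The first term of the minimum). Let $\mathcal T$ shatter a set $I$ of size $s$, and take $J=I$. Every $I'\subset I$ with $|I'|>s/4$ satisfies (3.7). If some $(a,J)$-cell shatters such a set, then $s\le4s_a$. Otherwise, by Sauer's lemma, each cell has at most $2^{0.82s}$ restrictions to $I$, so that $2^{0.18s}\le\exp(KV2^{aV})$.

In both cases $s\le KV(2^{aV}+R^24^{-a})$. The largest $a$ with $2^{a(V+2)}\le R^2$ gives $s\le KVR^\alpha$. By (3.6),
$$\log|\mathcal T|\le KV\ell R^\alpha+me^{-\ell}.$$

*Step* 2 (Small representative multisets). We claim that there are integers $q_a\le KV4^a(a+1)^2$ such that every nonempty set $I$ admits a multiset $J$ of size $q_a$ with
$$d_I(h,h')\le\sqrt2\,d_J(h,h')+2^{-b}\qquad\text{for all }h,h'\in\mathcal H. \tag{3.9}$$

We use Panchenko's inequality ([20]; [17, Theorem 6]). Let a class of $[0,1]$-valued functions $\psi$ have uniform $L_2$-covering numbers $N(u)$, and let $Q_q$ be the empirical measure of $q$ draws from $Q$. The inequality states that, with probability at least $1-e^{-1}$, for all $\psi$ in the class,
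$$Q\psi-Q_q\psi\le\frac K{\sqrt q}\Big(\int_0^{\sqrt{Q\psi}}\sqrt{\log N(u)}\,du+\sqrt{Q\psi}\Big).$$
Take $Q$ uniform on $I$ and $\psi=(h-h')^2/4$, so that $N(u)\le(2A_0/u)^{2V}$. The right-hand side is at most $K\sqrt{VQ\psi\log(e/Q\psi)/q}$. This is at most $Q\psi/2$ when $Q\psi\ge4^{-b-1}$ and $q\ge KV4^b(b+1)$. Since $4^b(b+1)\le8\cdot4^a(a+1)^2$, the claim follows.

*Step* 3 (Reducing the degree). Let $W(s)$ be the space of real functions on $\mathcal T$ spanned by the monomials $\tau^I=\prod_{i\in I}\tau_i$ with $|I|\le s$. We start from the observation behind Smolensky's proof of Sauer's lemma [22]. If a subfamily of $\mathcal T$ omits a pattern on $I'$, then the indicator polynomial of that pattern vanishes on the subfamily. On the subfamily, $\tau^{I'}$ is therefore a linear combination of monomials indexed by proper subsets of $I'$. In particular, $\dim W(s_0)=|\mathcal T|$.

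Let $a\ge1$ and $s_a<|I|\le s_{a-1}=4s_a$, and choose $J$ as in (3.9). Every $I'\subset I$ with $|I'|>s_a$ has $d_{I'}\le2d_I$, and so satisfies (3.7). By (3.8), no $(a,J)$-cell shatters such an $I'$. Applying the observation repeatedly, we find that on each $(a,J)$-cell $\mathcal S$ the monomial $\tau^I$ agrees with an element of $W(s_a)$. That is, $\tau^I\in\sum_{\mathcal S}1_{\mathcal S}W(s_a)$. When $|I|\le s_a$ this inclusion holds trivially for any $J$. Consequently,
$$W(s_{a-1})\subset\sum_{|J|=q_a}\ \sum_{(a,J)\text{-cells }\mathcal S}1_{\mathcal S}\,W(s_a).$$
The spaces on the right depend on $J$ and not on $I$. Counting them by Lemma 3 and (3.5), we get, for any $\beta\ge1$,
$$\log\dim W(s_{a-1})\le\log\dim W(s_a)+KV2^{aV}+\beta q_a+4me^{-\beta}.$$

Fix $a_*\ge0$ and sum these inequalities over $1\le a\le a_*$, with $\beta=\ell+3+a_*-a$. Bound $\dim W(s_{a_*})$ by (3.5) with $\beta=\ell+3$. Each sum is at most a constant times its last term, and the terms containing $m$ add up to less than $me^{-\ell}$. Hence
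$$\log|\mathcal T|\le KV\big(2^{a_*V}+\ell\,4^{a_*}(a_*+1)^2+\ell R^24^{-a_*}\big)+me^{-\ell}. \tag{3.10}$$

*Step* 4 (Choice of $a_*$). Let $a_*\ge0$ be the largest integer with $2^{a_*(V+2)}\le\ell R^2$ and $4^{a_*}(a_*+1)\le R$. Then the third term in the parentheses in (3.10) dominates the other two. If $a_*+1$ violates the first constraint, that term is at most $4(\ell R^2)^{\alpha/2}$. If it violates the second, that term is at most $4\ell R(a_*+2)\le K\ell R\log(eR)$. Together with Step 1, this proves the theorem. $\square$

PROOF OF THEOREM 1. Fix $d\ge0$, $\delta\in(0,1]$ and $R\ge1$. Let $\mathcal G$ consist of the functions $g=2yf(x)/\delta$ with $f=f_1+R\delta f_2$, where $f_1,f_2\in\mathcal F$ and $f_1$ has at most $d$ terms. We verify (3.1) for $\nu=0,1$.

Fix $m$ points and $\ell\ge1$, and let $\rho=\delta e^{-2\ell-3}/8$. Approximating the $d$ base functions and the vector of coefficients separately, we obtain an empirical $L_1$-net of radius $\rho$ for the functions $f_1$. Its cardinality is at most
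$$(2A_0/\rho)^{Vd}(6/\rho)^d\le\exp\big(KVd(\ell+\log(1/\delta))\big).$$
If $\bar f_1$ is the net element approximating $f_1$, then $|f_1-\bar f_1|\le\delta/8$ outside a set of at most $me^{-2\ell-3}$ indices. By (3.5) with $\beta=2\ell+3$, there are at most $\exp(me^{-\ell}/2)$ choices of this set and of the labels on it.

On the remaining indices, a pattern realized by $(\{g\le\nu\},\{g\le\nu+1\})$ is realized by $f_2$ in the sense of Theorem 5, with gap $1/(4R)$ and
$$w_i=\frac{\nu\delta/2+\delta/8-\bar f_1(i)}{R\delta}.$$
Apply Theorem 5 with $4R$ and $\ell+1$, and note that $\Psi(2R,\ell)\le4\Psi(R,\ell)$. We obtain (3.1) with the regular function
$$\Lambda(\ell)=KV\big[d(\ell+\log(1/\delta))+\Psi(R,\ell)\big].$$

Now apply Theorem 4 for all integers $d,i,j\ge0$, with $\delta=2^{-i}$ and $R=2^j$, requiring $j=i$ when $d=0$. Use $t+d+i+j+2$ in place of $t$. The failure probabilities sum to less than $e^{-t}$. Since $\Psi(R,\ell)\ge R$, the added term $d+i+j+2$ is at most $K\Lambda(\ell)$.

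Finally, let $f$, $\delta$ and $d$ be arbitrary. Choose $i$ with $2^{-i}\in(\delta/2,\delta]$, and the least $j\ge0$ with $2^{j-i}\ge\gamma_d$. Then $f$ has the form required for the triple $(d,i,j)$. Moreover, $2^j\le4(1\vee\gamma_d/\delta)$ and $\mathbb P_n(yf\le2^{-i})\le L$. This gives (2.5). $\square$

PROOF OF COROLLARIES 1 AND 2. We may assume that $p>L$. If $p\le2L$, then (2.5) and the monotonicity of $\Lambda$ give $p-L\le K\sqrt{L(E_1+t)/n}$. If $p>2L$, then (2.5) gives $p\le K(\Lambda(\log(e/p))+t)/n$. In that case either $p\le\Lambda(1)/n$ or $\log(e/p)\le2\log(e+n/\Lambda(1))$. By regularity, $p\le K(E_2+t)/n$ either way. This proves Corollary 1.

For Corollary 2 take $d=0$ and $V=2v$. The regular majorant $2v\ell/\delta^2$ gives (2.4). The bound (2.7) follows because $(\ell/\delta^2)^{v/(v+1)}\le\ell/\delta$ when $\ell\ge\delta^{-(v-1)}$. $\square$

PROOF OF THEOREM 2. We use the block scheme customary in such lower bounds (compare [8, 12]), with two choices of base class. Let $M=\lceil e^{27}/\eta\rceil$, so that $\ell\le\log M\le28\ell$, and let $v=\lfloor V/2\rfloor$. The space $\mathcal X$ consists of $k$ blocks of $M$ points each. The instance $x$ is uniform on $\mathcal X$, and $y=1$. A *selection* is a set containing at most one point of each block.

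*Step* 1 (Undersampled selections). Suppose that
$$\text{for every selection }S\text{, some }f\in\mathcal F\text{ has }f=0\text{ on }S\text{ and }f\ge2\delta\text{ off }S. \tag{3.11}$$
We show that the conclusion of the theorem then holds with $k\ell$ in place of $\Lambda_*$.

Each point occurs in the sample a binomial number $T$ of times, with mean $\mu=n/(kM)$. If $\mu<\frac49\log M$, call the point *light* when $T=0$. This has probability at least $e^{-2\mu}\ge1/M$. If $\mu\ge\frac49\log M$, call it light when $T\le\mu-\frac13\sqrt{\mu\log M}$. This also has probability at least $1/M$, by the reverse Chernoff inequality [15]. That inequality states that $\Pr(T\le(1-\theta)\mu)\ge e^{-9\theta^2\mu}$, provided that the success probability and $\theta$ are at most $1/2$ and $\theta^2\mu\ge3$.

Multinomial counts are negatively associated [13], so a block has no light point with probability at most $(1-1/M)^M\le1/e$. By Markov's inequality, with probability at least $1/2$ at least $k/4$ blocks contain a light point. Select one light point in each such block.

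The function given by (3.11) has $1/(4M)\le p\le1/M$. In the first case $L=0$, and this case occurs whenever $n\eta\le k\ell$. In the second case
$$p-L\ge\frac k{12n}\sqrt{\mu\log M}\ge c\sqrt{\eta k\ell/n}.$$

*Step* 2 (The terms $Vd\ell$ and $V\ell/\delta$). Let $k=(d-1)v$, and let $\mathcal H$ consist of the functions $h_U=2\cdot1_U-1$ with $|U|\le v$. This class has VC-dimension $v$, so it satisfies (1.1). Split a selection $S$ into $d-1$ disjoint sets $U_i$ of size at most $v$. Then
$$2\delta(1-1_S)=-2\delta h_\varnothing-\delta\sum_{i<d}(h_{U_i}-h_\varnothing)$$
is a combination of at most $d$ base functions with total weight at most $2\delta d\le1$. Thus (3.11) holds with $k\ge Vd/8$, which proves the second part of the theorem. The choice $d=\lfloor1/(2\delta)\rfloor$ gives $k\ell\ge cV\ell/\delta$.

*Step* 3 (The term $V(\ell/\delta^2)^{\alpha/2}$). Let $s=\lceil16\log M\rceil$. Let $k_0\ge0$ be the largest integer with $(k_0s)^{1+2/V}\le s/(32\delta)^2$. Then $(k_0+1)\ell\ge c(\ell/\delta^2)^{\alpha/2}$. If $k_0=0$, Step 2 already suffices. Assume that $k_0\ge1$ and put $k=vk_0$.

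We need two standard random constructions. By Hoeffding's inequality, there is a set $\mathcal B\subset\{-1,1\}^s$ of $M$ vectors whose pairwise inner products are at most $s/2$. There are also $K_2k_0$ vectors $\phi_q\in\{-1,1\}^{k_0}$, with $K_2$ an absolute integer, such that
$$\frac1{K_2k_0}\sum_q|\langle w,\phi_q\rangle|\ge\frac14\|w\|_2\qquad\text{for all }w\in\mathbb R^{k_0}.$$
This is a form of Kashin's theorem [14]. Indeed, for random signs and a fixed unit vector $w$, the average lies in $[1/2,2]$ except with probability $2e^{-cK_2k_0}$, and it suffices to have this on a $1/10$-net of the sphere.

Index the blocks by $G=\{1,\dots,v\}\times\{1,\dots,k_0\}$. Let $\mathcal H'$ consist of the functions $(j,i)\mapsto\epsilon_j\phi_q(i)$ on $G$, for all $q$ and all $\epsilon\in\{-1,1\}^v$. For $w=(w_1,\dots,w_v)\in\mathbb R^G$,
$$\max_{h\in\mathcal H'}\langle w,h\rangle=\max_q\sum_j|\langle w_j,\phi_q\rangle|\ge\frac14\sum_j\|w_j\|_2\ge\frac{\|w\|_1}{4\sqrt{k_0}}.$$
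By separation, $\operatorname{conv}(\mathcal H')$ contains every function on $G$ bounded in absolute value by $1/(4\sqrt{k_0})$.

Let $\mathcal X=G\times\mathcal B$ and $\rho=(k_0s)^{-1/V}$. Let $\mathcal H$ consist of the constants $0$ and $1$ and the functions
$$(z,\zeta)\mapsto\rho\,h(z)\,\zeta_r,\qquad h\in\mathcal H',\ 1\le r\le s.$$
Two balls of radius $u\ge\rho$ cover $\mathcal H$, and $|\mathcal H|\le2+K_22^v\rho^{-V}$. Hence (1.1) holds with an absolute $A_0$.

Given a selection, let $\zeta^z$ be its point in block $z$, with $\zeta^z=0$ if there is none. Put $\kappa=\rho/(4\sqrt{k_0})$; the choice of $k_0$ gives $8\delta\le\kappa\le1$. For each $r$, the function $(z,\zeta)\mapsto\kappa\zeta^z_r\zeta_r$ lies in $\operatorname{conv}(\mathcal H)$. Therefore
$$f(z,\zeta)=\frac\kappa2\Big(1-\frac{\langle\zeta^z,\zeta\rangle}s\Big)$$
belongs to $\mathcal F$. It vanishes on the selection and is at least $\kappa/4\ge2\delta$ elsewhere. Thus (3.11) holds with $k\ell\ge cV(\ell/\delta^2)^{\alpha/2}$. The better of the two constructions has $k\ell\ge c\Lambda_*$. $\square$

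PROOF OF THEOREM 3. Fix $k$ and $\delta\le\gamma$, and let $\mathcal G$ consist of the functions
$$g=\min\{2yf(x)/\delta,\ 3-\sigma^2(x)/\gamma\}.$$
Then $\{g\le0\}\supset\{yf\le0\}$ and $\{g\le2\}=\{yf\le\delta\text{ or }\sigma^2\ge\gamma\}$. Suppose that the brackets of level $\nu\in\{0,1\}$ realize all patterns on $s$ points. We bound $s$ by the random approximation used in [17], which now has to succeed only with constant probability at each point.

Let $N=\lceil K\gamma/\delta^2\rceil\ge K/\gamma$. Draw independent functions $\xi_r^j,\tilde\xi_r^j\sim\lambda^j$ for $r\le N$ and $j\le k$. Define $\hat g$ in the same way as $g$, from
$$\hat f=\frac1N\sum_r\sum_j\omega_j\xi^j_r,\qquad\hat\sigma^2=\frac1{2N}\sum_r\Big(\sum_j\omega_j(\xi_r^j-\tilde\xi_r^j)\Big)^2.$$
At each point these have means $f$ and $\sigma^2$, and variances at most $\sigma^2/N$ and $2\sigma^2/N$. By Chebyshev's inequality, with probability at least $0.99$ we have $|\hat g-g|\le1/4$ at a given point where $\sigma^2\le3\gamma$. With the same probability, $\hat g\le1/4$ at a given point where $\sigma^2>3\gamma$; such a point has label $1$.

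Hence every pattern $\tau$ admits a realization of $\hat g$ such that, at all but $s/100$ points, $\hat g\le\nu+1/4$ where $\tau_i=1$ and $\hat g\ge\nu+3/4$ where $\tau_i=0$.

Approximate the $2kN$ base functions and the vector $\omega$ to within $c\delta$. This gives an empirical $L_1$-net of radius $1/100$ for all possible $\hat g$, with at most $\exp(KVkN\log(e/\delta))$ elements. Thresholding a suitable net element at $\nu+1/2$ recovers $\tau$ at all but $s/20$ points. Thus
$$2^s\le\exp\big(KVkN\log(e/\delta)\big)\,2^{s/2},$$
and so $s\le KVk\gamma\delta^{-2}\log(e/\delta)$.

By (3.6), Theorem 4 applies with a constant multiple of the stated $\Lambda$. Take a union bound over $k$ and over $\delta=2^{-i}$, $\gamma=2^{-j}$ with $0\le j\le i$, as in the proof of Theorem 1. In general, round $\delta$ down and $\gamma$ up to such values. The argument of Corollary 1 then bounds $\mathbb P(g\le0)$, which is at least $p$. $\square$

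**4. Concluding remarks.** Under (1.1), Theorems 1 and 2 identify the complexity of the convex hull at margin $\delta$ and error level $e^{-\ell}$ as
$$V\big[(\ell/\delta^2)^{V/(V+2)}+\ell/\delta\big],$$
up to a factor $\log(e/\delta)$ in the second term. We have not been able to decide whether this factor is necessary. It matters only outside cases (a)–(c) of the Remark. It enters through the size of the multiset $J$ in (3.9), which must serve all base functions at once, as an $\varepsilon$-net does.

The class in Step 3 of the proof of Theorem 2 is real-valued. For binary classes of small VC-dimension we therefore make no claim that the term $(\ell/\delta^2)^{v/(v+1)}$ has the best dependence on $\ell$. Nor do we claim optimality for Theorem 3, or for the term $d\log(1/\delta)$ in Theorem 1.

## REFERENCES

[1] ALON, N., GONEN, A., HAZAN, E. and MORAN, S. (2021). Boosting simple learners. In *Proc. STOC 2021*. arXiv:2001.11704.

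[2] ALON, N., HANNEKE, S., HOLZMAN, R. and MORAN, S. (2021). A theory of PAC learnability of partial concept classes. In *Proc. FOCS 2021* 658–671.

[3] ALON, N., HANNEKE, S., MORAN, S. and WAKNINE, T. (2026). Uniform convergence at optimal rate and scale. arXiv:2610.24336.

[4] BALL, K. and PAJOR, A. (1990). The entropy of convex bodies with "few" extreme points. *London Math. Soc. Lecture Note Ser.* **158** 25–32.

[5] BOURNEUF, R., CHARBIT, P. and THOMASSÉ, S. (2025). A dense neighborhood lemma: Applications of partial concept classes to domination and chromatic number. In *Proc. FOCS 2025*.

[6] DA CUNHA, A., LARSEN, K. G. and ZOU, L.-Y. (2026). Boosting and the expressive power of simple weak learners via the $\gamma$-VC dimension. arXiv:2610.10383.

[7] DUDLEY, R. M. (1978). Central limit theorems for empirical measures. *Ann. Probab.* **6** 899–929.

[8] GRØNLUND, A., KAMMA, L. and LARSEN, K. G. (2020). Margins are insufficient for explaining gradient boosting. In *Proc. NeurIPS 2020*.

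[9] HAUSSLER, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* **69** 217–232.

[10] HØGSGAARD, M. M. (2026). Tight generalization bound for AdaBoost. arXiv:2607.26838.

[11] HØGSGAARD, M. M. and LARSEN, K. G. (2025). Improved margin generalization bounds for voting classifiers. In *Proc. COLT 2025* 2822–2855.

[12] HØGSGAARD, M. M., LARSEN, K. G. and RITZERT, M. (2023). AdaBoost is not an optimal weak to strong learner. In *Proc. ICML 2023* 13118–13140.

[13] JOAG-DEV, K. and PROSCHAN, F. (1983). Negative association of random variables with applications. *Ann. Statist.* **11** 286–295.

[14] KASHIN, B. S. (1977). Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* **41** 334–351.

[15] KLEIN, P. and YOUNG, N. E. (2015). On the number of iterations for Dantzig–Wolfe optimization and packing-covering approximation algorithms. *SIAM J. Comput.* **44** 1154–1172.

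[16] KOLTCHINSKII, V. and PANCHENKO, D. (2002). Empirical margin distributions and bounding the generalization error of combined classifiers. *Ann. Statist.* **30** 1–50.

[17] KOLTCHINSKII, V. and PANCHENKO, D. (2005). Complexities of convex combinations and bounding the generalization error in classification. *Ann. Statist.* **33** 1455–1496.

[18] KOLTCHINSKII, V., PANCHENKO, D. and LOZANO, F. (2003). Bounding the generalization error of convex combinations of classifiers: Balancing the dimensionality and the margins. *Ann. Appl. Probab.* **13** 213–252.

[19] LARSEN, K. G. and SCHALBURG, N. (2025). Tight margin-based generalization bounds for voting classifiers over finite hypothesis sets. arXiv:2511.20407.

[20] PANCHENKO, D. (2002). Some extensions of an inequality of Vapnik and Chervonenkis. *Electron. Comm. Probab.* **7** 55–65.

[21] SCHAPIRE, R., FREUND, Y., BARTLETT, P. and LEE, W. S. (1998). Boosting the margin: A new explanation for the effectiveness of voting methods. *Ann. Statist.* **26** 1651–1686.

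[22] SMOLENSKY, R. (1997). Well-known bound for the VC-dimension made easy. *Comput. Complexity* **6** 299–300.

[23] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
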